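\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\inl}{\mathsf{in}}
\newcommand{\outl}{\mathsf{out}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ww}{\mathcal{W}}

\title{Directed feedback and cut problems on minor-free digraphs\\ in time $n^{\Oh(\sqrt{k})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on every class of digraphs excluding a fixed minor, \textsc{Directed Feedback Vertex Set} can be solved in time $n^{\Oh(\sqrt k)}$, where $k$ is the solution size. Bonamy et al.\ asked for this running time on planar digraphs. The same bound holds for \textsc{Directed Subset Feedback Vertex Set}, \textsc{Directed Odd Cycle Transversal}, \textsc{Directed Multiway Cut}, and \textsc{Directed Multicut} with a constant number of pairs, all with arbitrary weights. For the last problem, a reduction from \textsc{Clique} gives a matching lower bound.
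\end{abstract}

\section{Introduction}

\textsc{Directed Feedback Vertex Set} (\textsc{DFVS}) asks for at most $k$ vertices that meet every directed cycle of an $n$-vertex digraph. It belongs to a larger family of directed deletion problems. In \textsc{Directed Subset FVS} only the cycles through a given vertex set must be hit, and in \textsc{Directed Odd Cycle Transversal} only the odd ones. All three are special cases of \textsc{Directed Group FVS}, where arcs carry elements of a finite group, given by its multiplication table, and one must hit the directed cycles whose product is not the identity. In \textsc{Directed Multiway Cut} one must hit all paths between distinct terminals, and in \textsc{Directed Multicut} all paths from $s_i$ to $t_i$ for given pairs $(s_i,t_i)$. In the \emph{weighted} versions each vertex has a nonnegative integer weight or is undeletable, and we seek a lightest solution of size at most $k$.

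On general digraphs, \textsc{DFVS} is fixed-parameter tractable~\cite{CLLOR}, also with weights~\cite{KKPW}. So are unweighted \textsc{Directed Subset FVS}~\cite{CCHM} and \textsc{Directed Multiway Cut}~\cite{CHM}. By contrast, \textsc{Directed Odd Cycle Transversal}~\cite{LRSZ} and \textsc{Directed Multicut} with four pairs~\cite{PW} are W[1]-hard.

For undirected problems, excluding a minor typically brings the exponent of the running time down to about $\sqrt k$. For \textsc{Feedback Vertex Set} this follows from bidimensionality~\cite{DFHT}. For \textsc{Odd Cycle Transversal}, \textsc{Multiway Cut} and their relatives, time $n^{\Oh(\sqrt k)}$ was obtained from contraction decompositions by Marx, Misra, Neuen and Tale~\cite{MMNT} on planar graphs and by Bandyapadhyay et al.~\cite{BLLSX} on minor-free graphs. Neither method carries over to the directed problems. A positive instance may contain a huge acyclic grid, and contracting an arc that the solution does not touch may create new paths and cycles.

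Bonamy, Kowalik, Nederlof, Pilipczuk, Soca{\l}a and Wrochna~\cite{BKNPSW} showed that planarity helps when \textsc{DFVS} is parameterized by treewidth. They asked whether planar \textsc{DFVS} can be solved in time $2^{\Oh(k)}n^{\Oh(1)}$ or $n^{\Oh(\sqrt k)}$. Lokshtanov, Saurabh and Xue~\cite{LSX} recently achieved the first bound by a reduction to the Lucchesi--Younger theorem, a tool specific to planar digraphs and to hitting \emph{all} cycles. Sheng and Xiao~\cite{SX} gave a polynomial kernel for planar \textsc{DFVS}, while general \textsc{DFVS} has none unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{KK,KLPRSZ}. We know of no published bound of the form $n^{\Oh(k^{1-\varepsilon})}$ for any of the directed problems above, even on planar digraphs.

\subparagraph*{Our contribution.}
We obtain the second bound of Bonamy et al.\ for the whole family and for every excluded minor. A digraph is \emph{$K_h$-minor-free} if its underlying graph is.

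\begin{theorem}\label{thm:main}
For every fixed $h$, the weighted versions of the following problems can be solved on $K_h$-minor-free digraphs in deterministic time $n^{\Oh(\sqrt k)}$, with either vertex or arc deletions:
\begin{itemize}[nosep]
\item \textsc{DFVS}, \textsc{Directed Subset FVS}, \textsc{Directed Odd Cycle Transversal}, and \textsc{Directed Group FVS} over groups of order $n^{\Oh(1)}$;
\item \textsc{Directed Multiway Cut} with any number of terminals;
\item \textsc{Directed Multicut} with any fixed number of pairs.
\end{itemize}
\end{theorem}

Here $k\ge1$, and we suppress the cost of arithmetic on weights. Each of these problems asks us to delete vertices so that the rest can be labeled by elements of a lattice, with labels that never decrease along an arc. For \textsc{DFVS} the labels are essentially positions in a topological order. Section~\ref{sec:prelim} defines a general problem of this kind, \textsc{Monotone Labeling}. It has a set $W$ of vertices with arbitrary constraints and a \emph{tameness} $p$, which is constant in all our applications.

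\begin{theorem}\label{thm:labeling}
For every fixed $h$, a $p$-tame instance of \textsc{Monotone Labeling} of length $N$ on a $K_h$-minor-free digraph can be solved in time $N^{\Oh(p\sqrt m)}$, where $m=k+|W|\ge1$.
\end{theorem}

Call a walk \emph{tight} if it avoids the solution and the label does not increase along it. A tight walk can be contracted safely. We prove that there is a list of polynomially many walks, computable without knowing the solution, such that $\Oh(\sqrt m)$ tight walks from the list and $\Oh(\sqrt m)$ single vertices split the solution evenly. The algorithm guesses this separator and recurses.

The difficulty is to have walks that are both tight and on a short list. Shortest paths from the nearest solution vertex avoid the solution and are determined by their ends, but the label may increase $\Omega(m)$ times along one of them. The paths along which labels propagate are tight, but one of them may need $\Omega(m)$ bits to describe. We use paths of the first kind to cut the regions of constant label into pieces, each with a boundary of bounded complexity. Apart from the cuts, every part of this boundary can be crossed in one direction only. The number of times a walk leaves a piece is therefore determined by its homology class in a surface with $\Oh(1)$ holes, and there are only polynomially many classes.

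Several ingredients come from earlier work. Guessing a separator of the Voronoi diagram of an unknown solution is the method of Marx and Pilipczuk~\cite{MP}. Separators made of directed paths go back to Thorup~\cite{Thorup}, and path separators in minor-free graphs to Abraham and Gavoille~\cite{AG}. Schrijver~\cite{Schrijver} enumerated homology types of directed paths, and Erickson and Nayyeri~\cite{EN} computed shortest walks in a homology class in the way we do.

The running time in Theorem~\ref{thm:main} is not fixed-parameter tractable. For the family as a whole this is unavoidable, and so is the exponent.

\begin{theorem}\label{thm:lower}
Weighted \textsc{Directed Multicut} with eight pairs is W[1]-hard on $K_{24}$-minor-free digraphs. An algorithm for it with running time $f(k)\,n^{o(\sqrt k)}$ would find cliques of size $\kappa$ in general graphs in time $f'(\kappa)\,n^{o(\kappa)}$.
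\end{theorem}

For \textsc{DFVS} itself, the reduction from planar \textsc{Vertex Cover} in~\cite{BKNPSW} shows that time $n^{\Oh(k^{1/2-\varepsilon})}$ would solve \textsc{3SAT} with $s$ clauses in time $2^{\Oh(s^{1-2\varepsilon}\log s)}$.

\subparagraph*{Organization.}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:surface} builds the list of paths on a surface, and Section~\ref{sec:sep} turns it into separators of minor-free digraphs. Theorems~\ref{thm:labeling}, \ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sec:algo}, \ref{sec:appl} and~\ref{sec:lower}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
Digraphs may have loops and parallel arcs. Their paths, walks and cycles are directed, while components, neighborhoods and minors refer to the underlying simple graph. In a rooted forest, the \emph{root path} of a vertex joins it to the root of its tree, and a \emph{vertical path} is a subpath of a root path. Hidden constants may depend on the excluded minor and on the genus, but not on $p$.

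We use two standard facts on graphs with nonnegative vertex weights. Every tree decomposition has a bag whose removal leaves components of at most half the total weight. If the treewidth is $t$ and the total weight is at most $j\theta$, then removing some $j(t+1)$ or fewer vertices leaves components of weight at most $\theta$.

\subparagraph*{Surfaces and minors.}
Surfaces are compact, connected and without boundary. A simple $n$-vertex graph of Euler genus at most $g$ has at most $3(n+g)$ edges and no $K_{3,2g+3}$ minor, by Euler's formula. Its treewidth is $\Oh(\sqrt n)$~\cite{GHT}. By adding vertices and edges, any embedded simple graph can be extended in polynomial time to a simple triangulation.

A graph is \emph{$a$-almost-embeddable} if, after removing a set $A$ of at most $a$ \emph{apices}, it is a union $H_0\cup H_1\cup\dots\cup H_a$ with the following properties.
\begin{itemize}[nosep]
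\item $H_0$ is embedded in a surface of Euler genus at most $a$. The \emph{vortices} $H_1,\dots,H_a$ are pairwise disjoint and may be empty.
\item There are disjoint closed disks $\Delta_1,\dots,\Delta_a$ such that $\Delta_i$ meets $H_0$ exactly in the vertices $u^i_1,u^i_2,\dots$ of $H_0\cap H_i$, which lie on its boundary in this order.
\item $H_i$ has a path decomposition with bags $L^i_1,L^i_2,\dots$ of size at most $a$, where $u^i_j\in L^i_j$.
\end{itemize}
Such a graph excludes a clique minor whose order depends only on $a$~\cite{JW}. Hence its minors have bounded average degree~\cite{Mader}. The \emph{torso} of a node of a tree decomposition is the graph induced by its bag, with each intersection with an adjacent bag completed to a clique.

\begin{theorem}[\cite{RS,DHK,GKR}]\label{thm:structure}
For every $h$ there is $a\ge1$ such that every $K_h$-minor-free graph has a tree decomposition in which adjacent bags share at most $a$ vertices and all torsos are $a$-almost-embeddable. For fixed $h$, the decomposition and the almost-embeddings can be computed in polynomial time.
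\end{theorem}

\subparagraph*{Monotone labelings.}
Let $\Lambda$ be a finite lattice with least element $\bot$ and greatest element $\top$. The \emph{height} $\hgt(x)$ is the largest number of steps in a strictly increasing chain from $\bot$ to $x$. Automorphisms preserve heights and joins.

\begin{definition}
An instance of \textsc{Monotone Labeling} consists of a lattice $\Lambda$, a digraph $G$, an automorphism $\pi_e$ of $\Lambda$ for each arc $e$, a list of \emph{states} for each vertex, a set $W\subseteq V(G)$ of \emph{special} vertices, and a budget $k$, all given explicitly. A state is a tuple $(\inl,\outl,\mathsf{size},\mathsf{cost})\in\Lambda\times\Lambda\times\{0,1\}\times\mathbb Z_{\ge0}$. Special vertices have arbitrary lists. Every other vertex $v$ is \emph{ordinary}. It has bounds $\alpha(v),\beta(v)\in\Lambda$, and its states are
\begin{itemize}[nosep]
\item $(x,x,0,0)$ for every \emph{label} $x$ with $\alpha(v)\le x\le\beta(v)$, and
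\item unless $v$ is undeletable, a \emph{deleted} state $(\top,\bot,1,\omega(v))$.
\end{itemize}
A \emph{solution} picks a state for each vertex so that the total size is at most $k$ and $\pi_e(\outl(u))\le\inl(v)$ for every arc $e=uv$. The task is to find a solution of minimum total cost, if there is one.

For an integer $p\ge1$, the instance is \emph{$p$-tame} if $\hgt(\alpha(v))\le p$ for all ordinary $v$, and $\hgt(\bigvee S)\le p+\max_{x\in S}\hgt(x)$ for all nonempty $S\subseteq\Lambda$.
\end{definition}

Suppose we have chosen the states of $W$ and the set $X$ of deleted ordinary vertices, within the budget. Call the vertices outside $W\cup X$ \emph{free}. A walk is \emph{live} if its inner vertices are free; a walk without arcs is live if its only vertex is free. The \emph{value} of a live walk starting at $u$ is obtained by applying the automorphisms of its arcs, in order, to $\alpha(u)$ if $u$ is free and to $\outl(u)$ otherwise. A live walk ending at $v$ is a \emph{conflict} if its value is not at most $\beta(v)$ when $v$ is free, or not at most $\inl(v)$ otherwise.

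\begin{lemma}\label{lem:least}
The choice extends to a solution with no further deletions if and only if there is no conflict. In that case one extension labels each free vertex $v$ with the join $\ell(v)$ of the values of all live walks ending at $v$.
\end{lemma}
\begin{proof}
In a solution, composing the inequalities along a live walk shows that it is not a conflict. Conversely, $\ell$ satisfies the lower bounds and all arcs into free vertices, because automorphisms preserve joins. If there is no conflict, it also satisfies the upper bounds and the remaining arcs.
\end{proof}

We call this extension a \emph{least solution}. Values of walks, and hence conflicts and least solutions, can be computed by a search in $V(G)\times\Lambda$.

A walk is \emph{tight} in a solution if all its vertices are free and each of its arcs satisfies its inequality with equality. Heights of labels never decrease along a walk of free vertices, and such a walk is tight exactly when its ends have labels of equal height.

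\section{Canonical paths on surfaces}\label{sec:surface}

The goal of this section is Theorem~\ref{thm:forest}, a statement about reachability on a fixed surface. We start with three undirected lemmas based on the duality between trees and cotrees.

Let $K$ be a triangulation of Euler genus at most $g$, and let $F$ be a rooted spanning forest of $K$ with $t$ roots. Let $K^F$ be the graph whose vertices are the faces of $K$ and whose edges are the edges of $K$ outside $F$, each joining its two sides. It has maximum degree at most three and embeds in the same surface. For a set $\Aa$ of faces, let $\partial\Aa$ be the set of edges with exactly one side in $\Aa$.

\begin{lemma}\label{lem:parity}
Every edge of $\partial\Aa\cap F$ lies on the root path of an end of an edge of $\partial\Aa\setminus F$. The graph $K^F$ is connected, and fewer than $t+g$ of its edges lie outside a spanning tree.
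\end{lemma}
\begin{proof}
Every vertex has even degree in $\partial\Aa$. So for $e\in\partial\Aa\cap F$, an even number of edges of $\partial\Aa$ leave the subtree below $e$. Only one edge of $F$ leaves this subtree, so some edge of $\partial\Aa\setminus F$ has an end in it. This proves the first claim. In particular $\partial\Aa\setminus F$ is nonempty whenever $\partial\Aa$ is, so $K^F$ is connected. It has $|E(K)|-|V(K)|+t$ edges, and Euler's formula gives the last claim.
\end{proof}

\begin{lemma}\label{lem:six}
Let $J$ be a graph of Euler genus at most $g$ with a rooted spanning forest $F$ having $t$ roots. There is a family of $\Oh(t)$ root paths whose union $B$ contains all roots, such that the neighborhood of each component of $J-B$ is covered by at most six paths of the family.
\end{lemma}
\begin{proof}
We may assume that $J$ is a triangulation. Otherwise extend it to one, attach the new vertices to $F$ as descendants of old ones, and restrict the resulting paths to $V(J)$.

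Fix a spanning tree of $J^F$. Mark one arbitrary face and both ends of every edge of $J^F$ outside the tree. Then mark the branching vertices of the smallest subtree containing the marked faces. By Lemma~\ref{lem:parity}, $\Oh(t)$ faces are marked. Let $M$ be the set of edges of $J^F$ incident with marked faces. Then $J^F-M$ is a forest, and each of its components is incident with at most three edges of $M$. Indeed, a component is a single marked face or an unmarked subtree adjacent to at most two marked faces. Our family consists of the root paths of the ends, in $J$, of the edges of $M$.

If $t=1$, the root is in $B$ because $M\ne\emptyset$. If $t\ge2$, the edges leaving a tree of $F$ form a nonempty set with an even number of edges on each face. This set contains a cycle of $J^F$ and hence an edge of $M$. So every root is in $B$.

For a component $\Aa$ of $J^F-M$, let $B_\Aa$ be the union of the at most six paths arising from edges of $M$ incident with $\Aa$. By Lemma~\ref{lem:parity}, $B_\Aa$ contains every vertex that lies both on a face in $\Aa$ and on a face outside $\Aa$. Hence, for a component $Y$ of $J-B$, all faces at vertices of $Y$ belong to one component $\Aa$.

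Let $w$ be a neighbor of $Y$. Then $w$ lies on a face in $\Aa$, and on the root path of an end $x$ of some $e\in M$. If $e$ is incident with $\Aa$, then $w\in B_\Aa$. Otherwise $x$ lies on a face outside $\Aa$. Adjacent vertices share a face, so some vertex of the vertical path from $w$ to $x$ lies on faces of both kinds. This vertex is in $B_\Aa$, and so is its ancestor $w$.
\end{proof}

Given a set of \emph{border} edges of $K$, join two faces whenever they share an edge that is not a border edge. The resulting connected classes of faces are \emph{zones}. The zone of a non-border edge is the one containing its two sides.

\begin{lemma}\label{lem:zones}
Let the faces of $K$ have nonnegative weights with sum at most $j\theta$. There is a set $\Phi$ of $\Oh(j\sqrt t)$ faces with the following property. If the border edges are the edges of these faces and of the root paths of their vertices, then the zone of every non-border edge has weight at most $\theta$.
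\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity}, repeatedly deleting leaves and suppressing vertices of degree two reduces $K^F$ to $\Oh(t)$ vertices. So $K^F$ has treewidth $\Oh(\sqrt t)$, and we can choose $\Phi$ so that every component $\Aa$ of $K^F-\Phi$ has weight at most $\theta$. Each edge of $\partial\Aa\setminus F$ has a side in $\Phi$, so by Lemma~\ref{lem:parity} all of $\partial\Aa$ consists of border edges. A non-border edge has no side in $\Phi$, and thus its zone lies within one such $\Aa$.
\end{proof}

Now let $D_0$ be a digraph on $V(K)$ whose arcs run along edges of $K$. Give the arcs of $D_0$, and separately the edges of $K$, distinct powers of two as lengths. Then shortest paths are unique, also between a vertex and a set. A \emph{geodesic} is the vertex set of a shortest path in $D_0$ or in $K$. There are at most $2|V(K)|^2$ geodesics, each is connected in $K$, and single vertices are geodesics.

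Fix a prime $q$ with $|V(K)|<q\le2|V(K)|$. We regard an induced subgraph $K'$ of $K$ as a complex, containing each face whose three vertices it contains. A \emph{cocycle} of $K'$ is an antisymmetric function from ordered pairs of adjacent vertices to $\mathbb F_q$ that sums to zero around each face of $K'$. Two walks in $K'$ with the same ends are \emph{homologous} if every cocycle has the same sum along both.

\begin{lemma}\label{lem:homology}
For fixed $g$ and $b$, one can compute in polynomial time a family $\Qq$ of walks with the following property. Let $B\neq\emptyset$ be a union of at most $b$ geodesics, $K'$ a component of $K-B$, and $P$ a path of $D_0$ in $K'$. Among the walks of $D_0$ in $K'$ that have fewer than $q$ arcs and are homologous to $P$, one of minimum length belongs to $\Qq$.
\end{lemma}
\begin{proof}
There are polynomially many choices of $B$ and $K'$; fix one. Let $d=\dim H^1(K';\mathbb F_q)$, and let $K''$ be the complex induced by $V(K)\setminus V(K')$. Every component of $K''$ meets $B$, so there are at most $b$ of them. Each face lying in neither complex has exactly two edges lying in neither, and each such edge is on two such faces. The Euler characteristics therefore satisfy
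\[\chi(K')+\chi(K'')=\chi(K)\ge2-g.\]
A proper subcomplex of a surface has no second homology, so $\chi(K')=1-d$ and $\chi(K'')\le b$. Hence $d<g+b$.

Compute $d$ cocycles representing a basis of $H^1(K';\mathbb F_q)$. The \emph{signature} of a walk is the vector of their sums along it. Walks with the same ends are homologous exactly when their signatures agree, and there are only $q^d$ signatures. Dynamic programming over the number of arcs finds a shortest walk with fewer than $q$ arcs for each pair of ends and each signature. We put these walks into $\Qq$.
\end{proof}

The next definition models the way labels spread from a set of vertices.

\begin{definition}
Let $T$ be a linearly ordered set of vertices of a digraph. Each vertex of $T$ is its own \emph{owner}. The owner of any other vertex $v$ reachable from $T$ is the largest $s\in T$ having a path to $v$ that contains no other vertex of $T$.
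\end{definition}

Two properties follow directly.
\begin{enumerate}[nosep,label=(O\arabic*)]
\item If $uv$ is an arc, $u$ has an owner and $v\notin T$, then the owner of $v$ is at least that of $u$.
\item The vertices with owner $s$ are spanned by an out-tree rooted at $s$.
\end{enumerate}
For $T\subseteq V(K)$, let $V^+$ be the set of vertices reachable from $T$ in $D_0$. Let $V^-$ be the set of other vertices that can reach $V^+$ in $D_0$, and let $V^0$ be the rest of $V(K)$.

\begin{theorem}\label{thm:forest}
For fixed $g$, given $K$ and $D_0$, one can compute in polynomial time a family $\Pp$ of paths of $D_0$ with the following property. For every nonempty linearly ordered $T\subseteq V(K)$, there is a rooted spanning forest of $K$ with $\Oh(|T|)$ roots, including all of $T$, in which the vertex set of each root path is the union of its root, a subset of $V^0$, and at most three paths of $\Pp$. Each of these paths either lies in $V^+\setminus T$ and has a single owner, or lies in $V^-$.
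\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:homology} with $b=30g+55$. Let $\Pp$ consist of all shortest paths of $D_0$ and all members of $\Qq$ that are paths. Now fix $T$.

\smallskip\noindent\emph{Regions.}
Define a forest $F$ with root set $T$ as follows. The parent of $v\in V^+\setminus T$ is its predecessor on the shortest path of $D_0$ from $T$ to $v$. The parent of $v\in V^-$ is its successor on the shortest path of $D_0$ from $v$ to $V^+$. The parent of $v\in V^0$ is its successor on the shortest path of $K$ from $v$ to $V^+\cup V^-$. Every vertical path of $F$ is a union of at most three geodesics.

Let each vertex outside $V^+$ inherit the owner of its parent. The \emph{region} $R_s$ is the set of vertices with owner $s$. It is connected in $K$ by (O2). If $R_s$ is adjacent to $d_s$ other regions, then $\sum_s d_s=\Oh(|T|)$, since contracting the regions gives a graph of Euler genus at most $g$.

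\smallskip\noindent\emph{Caps and pieces.}
Obtain $J_s$ from $K$ by keeping $R_s$, contracting each adjacent region to a vertex, and deleting the other regions. Then $F$ induces a spanning forest of $J_s$ whose roots are $s$ and the $d_s$ contracted vertices. Apply Lemma~\ref{lem:six} to it, and call the nonempty intersections of the resulting paths with $R_s$ \emph{caps}. Caps are vertical paths of $F$. Over all $s$ there are $\Oh(|T|)$ caps, and their union $C$ contains $T$. A \emph{piece} is a component $Y$ of $K[R_s]-C$, for some $s$. The neighbors of $Y$ in $R_s$ are covered by at most six caps, and $Y$ is adjacent to at most six other regions.

\smallskip\noindent\emph{Paths inside a piece.}
We claim that every shortest path $P$ of $D_0[Y]$ starting in $V^+$ belongs to $\Pp$.

For two other regions adjacent to $Y$, at most $2g+2$ faces have a vertex in $Y$ and a vertex in each of the two. Otherwise, placing a new vertex in each such face would give a $K_{3,2g+3}$ minor on the surface. Let $B$ consist of
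\begin{itemize}[nosep]
\item the at most six caps covering the neighbors of $Y$ in $R_s$;
\item $s$ and the owners of the other regions adjacent to $Y$;
\item one vertex outside $Y$ from each of the faces just counted.
\end{itemize}
Then $B$ is disjoint from $Y$ and is a union of at most $18+7+15(2g+2)=b$ geodesics. Let $K'$ be the component of $K-B$ containing $Y$. Every neighbor of $Y$ in $K'$ lies outside $R_s\cup T$.

For adjacent $w,w'$ in $K'$, put $y(w,w')=1$ and $y(w',w)=-1$ if $w\in Y$ and the owner of $w'$ is larger than $s$. Let $y$ be zero elsewhere. This is a cocycle. It vanishes on faces with zero or three vertices in $Y$. On a face with two vertices in $Y$, the two edges at the third vertex cancel. On a face of $K'$ with one vertex in $Y$, the other two vertices lie in the same region by the choice of $B$, so again the contributions cancel.

Let $Q$ be a walk of $D_0$ in $K'$ that has fewer than $q$ arcs and is homologous to $P$. It starts in $V^+$, so it stays in $V^+$. By (O1), every arc of $Q$ leaving $Y$ goes to a larger owner and has $y$-value $1$. Every arc entering $Y$ comes from a smaller owner and has $y$-value $0$. So the sum of $y$ along $Q$ is the number of times $Q$ leaves $Y$, modulo $q$. The sum along $P$ is zero and $Q$ has fewer than $q$ arcs, so $Q$ never leaves $Y$. Since $P$ is the unique shortest walk in $D_0[Y]$ between its ends, Lemma~\ref{lem:homology} gives $P\in\Qq$, as claimed.

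\smallskip\noindent\emph{The forest.}
Modify $F$ in two ways. First, make the top vertex of every cap a root if it lies in $V^+$. Second, consider a piece $Y\subseteq R_s$. Call a vertex of $Y$ an \emph{entry} if it has an in-neighbor in $C\cap R_s\cap V^+$, and make such an in-neighbor its parent. By (O2), every other vertex of $Y\cap V^+$ is reachable in $D_0[Y]$ from an entry. Its new parent is its predecessor on the shortest path of $D_0[Y]$ from the set of entries.

The new forest has $\Oh(|T|)$ roots. After its root, a root path runs through four parts, any of which may be empty: a part of a cap in $V^+\setminus T$, a shortest path inside a piece that starts in $V^+$, a reversed shortest path of $D_0$ in $V^-$, and vertices of $V^0$. The first and third are shortest paths of $D_0$, and the second is in $\Pp$ by the claim.
\end{proof}

\section{Tight separators in minor-free digraphs}\label{sec:sep}

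Fix a $p$-tame instance on a $K_h$-minor-free digraph $G$, and let $m=k+|W|\ge1$. Fix also a node of the decomposition from Theorem~\ref{thm:structure}. Let $A$ be its set of apices, let $U$ be the rest of its bag, and let $H=H_0\cup\dots\cup H_a$ be its torso minus $A$. Finally, choose a state for each apex and \emph{pin} it, that is, make the apex special with only this state. The number $m$ keeps its value from before pinning.

We first discard the vertices that cannot matter. A walk is \emph{bad} if its ends are ordinary or in $A$, and it is a conflict when $X=\emptyset$. This does not depend on the states of $W\setminus A$. An ordinary vertex is \emph{relevant} if it lies on a bad walk, or if a path of $G-A$ leads from it to $W\setminus A$ or from $W\setminus A$ to it. To \emph{prune} the instance is to remove all ordinary vertices that are not relevant. This takes polynomial time, by searches in $V(G)\times\Lambda$. Let $G'$ be the pruned digraph minus $A$.

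\begin{lemma}\label{lem:prune}
Every solution of the pruned instance extends, in polynomial time and at the same cost, to the pinned instance. Moreover, if $X$ is its set of deleted ordinary vertices, then every vertex of $G'$ has a path in $G'$ to or from $Z=(W\cup X)\setminus A$.
\end{lemma}
\begin{proof}
Keep the states of $W\cup X$ and let the removed vertices be free. A conflict cannot have an end in $X$. So it is bad or has an end in $W\setminus A$, and in both cases its ordinary vertices are relevant. It would thus be a conflict in the pruned instance, which has none. Lemma~\ref{lem:least} gives the extension. For the second claim, the walks witnessing relevance survive pruning, and every bad walk meets $X$.
\end{proof}

Given a solution, the \emph{load} of a vertex of $G'$ is the size of its state, plus one if it is special. The total load is at most $m$, and $|Z|\le m$. Call the components of $G'-U$ \emph{outer}. The neighbors in $G'$ of an outer component form a clique of $H$ with at most $a$ vertices.

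Let $D$ be the digraph on $U$ with an arc $uv$, for $u\ne v$, whenever $G'$ has a path from $u$ to $v$ with no inner vertex in $U$. Fix one such path for each arc. Substituting these paths turns a path of $D$ into a walk of $G'$, its \emph{expansion}. The arcs of $D$ run along edges of $H$, and pruned vertices are isolated in $D$.

Place a new vertex $z_i$, a \emph{hub}, in each disk $\Delta_i$ and join it to all $u^i_j$. Extend $H_0$ with the hubs to a triangulation $K$. Let $D_0$ be the digraph on $V(K)$ consisting of the arcs of $D$ along edges of $H_0$ and all arcs $z_iu^i_j$. Let $\Pp$ be given by Theorem~\ref{thm:forest}. Define $\Ww$ as the family of expansions of all hub-free subpaths, with at least one arc, of members of $\Pp$. This family is computed in polynomial time, without knowing a solution.

For the rest of the section, fix a least solution of the pruned instance, with labels $\ell$ and the set $Z$ as above. Let $T_0$ consist of $Z\cap U$ and the neighbors in $U$ of the outer components that meet $Z$. Then $|T_0|\le am$. If a path of $D$ has no vertex in $T_0$ except possibly the first, then all vertices of its expansion after the first are free.

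Order $T_0$ by $\hgt(\outl(s))$, breaking ties arbitrarily. Let $U^+$ be the set of vertices reachable from $T_0$ in $D$. Split it into \emph{classes} according to the owner with respect to $D$ and $T_0$. Put $r(v)=\hgt(\outl(s))$ for $v$ in the class of $s$, and $r(v)=0$ for $v\in U\setminus U^+$. By (O1), $r$ does not decrease along any arc of $D$ whose head is outside $T_0$.

\begin{lemma}\label{lem:heights}
If $r$ takes $\Oh(1)$ values on a path of $D-T_0$ with at least one arc, then the vertices of the path can be partitioned into $\Oh(p)$ subpaths with tight expansions.
\end{lemma}
\begin{proof}
Let $v$ be on the path. Then $\ell(v)$ is the join of the values of live walks ending at $v$. A live walk avoiding $T_0$ starts at a free vertex or an apex. Its value thus has height at most $p$, or height $\hgt(\outl(u))$ for some $u\in A$.

If a live walk meets $T_0$, let $s$ be its last vertex there. Replace its value by the image of $\outl(s)$ along the part after $s$. The new element lies between the old one and $\ell(v)$, so the join is unchanged. Its height is at most $r(v)$. If any such walk exists, the height $r(v)$ is attained by a walk from the owner of $v$.

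By tameness, $\hgt(\ell(v))\in[x,x+p]$ for some
\[x\in\{r(v)\}\cup\{\hgt(\outl(u)):u\in A\}\cup\{0,\dots,p\}.\]
Hence the labels on the path have $\Oh(p)$ different heights. Its expansion consists of free vertices, so the heights do not decrease and every subpath of constant height has a tight expansion.
\end{proof}

Classes may be connected only through vortices, so Theorem~\ref{thm:forest} does not apply to them directly. The next lemma replaces them by owners on the surface.

\begin{lemma}\label{lem:vortex}
There is a linearly ordered set $T\subseteq V(K)$ of size $\Oh(m)$, containing the hubs and $T_0\cap V(K)$, such that $r$ takes $\Oh(1)$ values on every path of $D_0-T$ whose vertices have a common owner with respect to $D_0$ and $T$.
\end{lemma}
\begin{proof}
Choose an integer $c$ such that every minor of an $(a+1)$-almost-embeddable graph has average degree at most $c$. For each vortex, list the vertices $u^i_j\in U^+$ in order. Cut the list greedily into consecutive \emph{groups}, each meeting exactly $c$ classes, except that the last may meet fewer. Let $\nu$ be the total number of groups.

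For each group add a \emph{group vertex} adjacent to its members. Putting these vertices into the vortices increases bag sizes by at most one, so $H$ with the group vertices is $(a+1)$-almost-embeddable. Classes are connected by (O2). Contracting them gives a minor with $\nu+|T_0|$ vertices and at least $c(\nu-a)$ edges. Hence $\nu\le|T_0|+2a$.

Let $J$ be the subgraph of $H_0$ induced by $U^+$, together with the group vertices. These can be drawn in the disks, so $J$ has Euler genus at most $a$. Define a spanning forest of $J$ rooted at the group vertices and at $T_0\cap V(H_0)$. The parent of a non-root vertex $u^i_j$ is its group vertex. Every other non-root vertex keeps its parent from the out-tree of its class; it lies in no vortex, so the connecting arc belongs to $D_0$. Each tree meets at most $c$ classes. Each root path, without its group vertex if it has one, is a path of $D_0$ within one class.

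Apply Lemma~\ref{lem:six} to get $\Oh(m)$ root paths with union $B$. All roots are in $B$, so a tree meeting a component of $J-B$ also meets its neighborhood. Thus each component meets at most six trees, and at most $6c$ classes. Let $T$ consist of the hubs and, for each of these root paths, its first vertex that is not a group vertex, if any. Order $T$ with the hubs lowest and the other vertices by $r$.

Let $P$ be a path of $D_0-T$ with common owner $s$, and let $v\in V(P)\cap B$. The last vertex $s'$ of $T$ on the root path of $v$ satisfies $r(s')=r(v)$. By the definition of the owner, $s$ is at least $s'$. So $s$ is not a hub, and $r(s)\ge r(v)$. On the other hand, $s$ reaches $v$ without entering $T_0$, so $r(s)\le r(v)$. Thus $r$ is constant on $V(P)\cap B$, and by monotonicity on the whole subpath between the first and last such vertices.

The vertices of $P$ outside $U^+$ form an initial segment with $r=0$. What remains of $P$ is at most two subpaths, each within a component of $J-B$. So $r$ takes at most $12c+2$ values on $P$.
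\end{proof}

We can now prove the separator theorem.

\begin{theorem}\label{thm:separator}
Consider a least solution of the pruned instance in which every outer component has load at most $m/2$. There is a set $S$, the union of $\Oh(p\sqrt m)$ single vertices and tight walks from $\Ww$, such that every component of $G'-S$ has load at most $m/2$.
\end{theorem}
\begin{proof}
Take $T$ from Lemma~\ref{lem:vortex} and the corresponding forest from Theorem~\ref{thm:forest}.

First, $V^0$ contains no vertex of $G'$. Indeed, by Lemma~\ref{lem:prune}, a vertex $v\in V(H_0)\cap V(G')$ has a path in $D$ to or from $T_0$. Follow it from $v$ until the first vertex in $T_0$ or in a vortex. That vertex is in $V^+$, and the part followed lies in $D_0$. So $v\in V^+\cup V^-$. The same argument gives $U^+\cap V(H_0)\subseteq V^+$, and so $r=0$ on $V^-$. By Lemmas~\ref{lem:heights} and~\ref{lem:vortex}, the vertices of $G'$ on any root path are therefore covered by $\Oh(p)$ single vertices and tight walks from $\Ww$.

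For $u\in U\cap V(G')$, let $\mu(u)$ be its load plus the loads of all adjacent outer components. The sum of $\mu$ is at most $am$. If $u\in V(H_0)$, put the weight $\mu(u)$ on a face at $u$. Otherwise choose $i,j$ with $u\in L^i_j$, and put it on a face at the edge $z_iu^i_j$. Apply Lemma~\ref{lem:zones} with $\theta=m/2$. We get $\Oh(\sqrt m)$ faces; let $\Rr$ be the family of root paths of their vertices.

Call the bag $L^i_j$ \emph{cut} if some border edge at $z_i$ lies between $z_iu^i_j$ and $z_iu^i_{j+1}$ in the rotation, both included, with indices taken cyclically. Hubs are roots, so each path of $\Rr$ has at most one edge at a hub. Hence $\Oh(\sqrt m)$ bags are cut. Let $S_0\subseteq U$ be the set of vertices of $G'$ that lie on $\Rr$ or in cut bags.

Every vertex $u\in U$ of $G'-S_0$ has a well-defined zone. If $u\in V(H_0)$, then no border edge is incident with $u$, and we take the zone containing all faces at $u$. If $u\in V(H_i)$ with $i\ge1$, then the bags $L^i_j$ containing $u$ are consecutive and uncut. The corresponding edges $z_iu^i_j$ are non-border edges of one zone, which we take. For $u=u^i_j$ the two definitions agree. In all cases the weight $\mu(u)$ was put in the zone of $u$. Two such vertices that are adjacent in $H$ share a face or a bag, so they have the same zone.

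Let $C$ be a component of $G'-S_0$. If $C$ misses $U$, it is an outer component and has load at most $m/2$. Otherwise its load is at most $\mu(C\cap U)$. The set $C\cap U$ is connected in $H$, so its vertices have a common zone and $\mu(C\cap U)\le m/2$. Finally, let $S\supseteq S_0$ be the union of the single vertices and tight walks covering $S_0$.
\end{proof}

\section{The recursive algorithm}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:labeling}]
Choose a constant $c\ge a$ such that Theorem~\ref{thm:separator} uses at most $cp\sqrt m$ vertices and walks. If $m\le(8cp)^2$, try all states of $W$ and all sets $X$ of size at most $k$, and apply Lemma~\ref{lem:least}. Otherwise proceed as follows.

\subparagraph*{Guessing a separator.}
Compute the decomposition of Theorem~\ref{thm:structure}. For each node and each choice of states for its apices $A$, pin the apices, prune, and compute $\Ww$. Then try every list of at most $cp\sqrt m$ items. An item is either a vertex of $G'$ with a state, or a walk of $\Ww$ on ordinary vertices with a label for its first vertex. In the second case we label the other vertices by applying the automorphisms along the walk. Let $S$ be the set of vertices covered. Discard the list unless every vertex of $S$ receives a single state, this state is available to it, and all arcs within $S\cup A$ are satisfied.

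\subparagraph*{Contracting it.}
The arcs of the chosen walks form a graph on $S\cup A$. Call its components \emph{clusters}; there are at most $2cp\sqrt m$ of them. In each cluster pick a vertex $o$. Composing the maps $\pi_e^{\pm1}$ along a spanning tree gives, for each $u$ in the cluster, an automorphism $\gamma_u$ with $\inl(u)=\gamma_u(\inl(o))$ and $\outl(u)=\gamma_u(\outl(o))$.

For each component $C$ of $G'-S$, form an instance from $G'[C]$ by adding one special vertex per cluster, with the single state $(\inl(o),\outl(o),0,0)$. An arc $e$ from a cluster vertex $u$ into $C$ now leaves the new vertex and carries $\pi_e\circ\gamma_u$. An arc $e$ from $C$ to $u$ now enters the new vertex and carries $\gamma_u^{-1}\circ\pi_e$. These arcs impose exactly the constraints that the guessed states impose on $C$. The new instance is $p$-tame, and its underlying graph is a minor of that of $G$.

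\subparagraph*{Recursion.}
Solve the instance of $C$ for every budget $k_C\geq0$ with $k_C+|W\cap C|\le m/2$. Its parameter is at most $m/2+2cp\sqrt m\le3m/4$. A knapsack computation picks one budget per component so that the cost is minimized and the budgets, together with the sizes on $S\cup A$, sum to at most $k$. Extend the result by Lemma~\ref{lem:prune}. Return the best solution over all guesses.

\subparagraph*{Correctness and running time.}
Everything returned is a solution. Conversely, take an optimum solution, and weigh each vertex by the size of its state, plus one if it is special. Some bag leaves only components of weight at most $m/2$. Consider the branch that picks this node and pins its apices as in the solution. Restrict the solution to the pruned instance and replace it by a least solution, which does not increase its cost. Theorem~\ref{thm:separator} gives a list that agrees with this solution, and for which its restriction to each component respects a budget that we try. So the algorithm finds the optimum.

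The lattice never changes, and the numbers of vertices, arcs and states per vertex never grow. So all instances have length $N^{\Oh(1)}$. A call with parameter $m$ takes time $N^{\Oh(p\sqrt m)}$ and makes $N^{\Oh(p\sqrt m)}$ calls with parameter at most $3m/4$. A base case takes time $N^{\Oh(m+1)}$, and there $m\le8cp\sqrt m$. The exponents along a branch form a geometric series, so the total time is $N^{\Oh(p\sqrt m)}$.
\end{proof}

\section{Feedback and cut problems}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We encode each problem as \textsc{Monotone Labeling}. Unless stated otherwise, $\alpha(v)=\bot$, $\beta(v)=\top$, all automorphisms are the identity, and $\omega$ is the given weight. The algorithm only adds and compares costs, so their bit length contributes a polynomial factor.

\subparagraph*{Cuts.}
For \textsc{Directed Multiway Cut}, let $\Lambda$ consist of $\bot$, $\top$ and an antichain with one element $x_t$ per terminal $t$. Put $\alpha(t)=\beta(t)=x_t$. The instance is $1$-tame. For \textsc{Directed Multicut} with $p$ pairs, let $\Lambda$ be the lattice of subsets of $\{1,\dots,p\}$, with $\alpha(v)=\{i:v=s_i\}$ and $\beta(v)=\{i:v\ne t_i\}$. The instance is $p$-tame. In both cases $W=\emptyset$, and a conflict exists exactly when a forbidden path survives.

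\subparagraph*{Cycles.}
Consider \textsc{Directed Group FVS} over a group $\Gamma$, where arc $e$ carries $g_e$. Call a closed walk \emph{null} if its product is the identity. For \textsc{DFVS} take $\Gamma=\mathbb Z_{n+1}$ and all $g_e=1$. For \textsc{Directed Subset FVS} take the same group, with $g_e=1$ on arcs whose head is in the given set and $g_e=0$ elsewhere. For odd cycles take $\Gamma=\mathbb Z_2$ and all $g_e=1$.

Suppose first that we have a set $W$ of size $t\le k+1$ that meets all non-null cycles. Let $\Lambda$ be
\[o_0\ <\ \{1\}\times\Gamma\ <\ o_1\ <\ \{2\}\times\Gamma\ <\ \cdots\ <\ \{t\}\times\Gamma\ <\ o_t,\]
where each $\{i\}\times\Gamma$ is an antichain. Let $\pi_e$ fix every $o_i$ and map $(i,x)$ to $(i,xg_e)$. A vertex of $W$ may take any label $(i,x)$, or its deleted state if it is deletable. The instance is $1$-tame.

The deleted vertices of a solution meet all non-null cycles. Otherwise such a cycle passes through a vertex of $W$ with some label $(i,x)$. Going around it gives $(i,xg)\le(i,x)$ for a non-identity $g$, which is false.

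Conversely, suppose all cycles of $G-X$ are null. Then so are all closed walks, as one sees by removing cycles from them one at a time. In each strong component fix a vertex, and let $\varphi(v)$ be the product along any walk from it to $v$. This is well defined, since any two such walks can be closed by the same return walk. Also $\varphi(v)=\varphi(u)g_e$ for each arc $e=uv$ in the component. List the strong components in topological order, and number those that meet $W$ by $1,2,\dots$. Label a vertex $v$ of the $i$th numbered component by $(i,\varphi(v))$. Label every other component by $o_i$, where $i$ numbered components precede it. All arcs are satisfied.

So, given $W$, Theorem~\ref{thm:labeling} solves the problem with $m\le2k+1$. To find $W$ we use iterative compression~\cite{RSV}, with all vertices deletable. Add the vertices one at a time, and let $W$ be the previous solution together with the new vertex. If some step finds no solution of size at most $k$, then $G$ has none. Otherwise one more call, with the true weights, gives the answer.

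\subparagraph*{Arc deletions.}
Subdivide every arc by a vertex of the same weight and make the original vertices undeletable. In the group problem, the first half of the arc keeps $g_e$ and the second carries the identity. For $h\ge4$, which we may assume, this creates no $K_h$ minor.
\end{proof}

\section{Lower bound}\label{sec:lower}

The reduction uses the bidirected paths and acyclic grids of Pilipczuk and Wahlstr\"om~\cite{PW}. We arrange them on a torus, where inequalities between neighboring gadgets close up into equalities.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a graph on $\{1,\dots,n\}$ and a clique size $\kappa$, which we may assume to be even and at least four. For $i,j\in\mathbb Z_\kappa$, let $E_{ij}$ be the set of pairs $(x,x)$ if $i=j$, and the set of ordered pairs of adjacent vertices otherwise. A clique of size $\kappa$ exists exactly when there are values $x_i,y_j$ with $(x_i,y_j)\in E_{ij}$ for all $i,j$.

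A \emph{selector} is a bidirected path $v_0w_1v_1\dots w_nv_n$, where each $w_x$ has weight $M=\kappa^2+1$. Cell $(i,j)$ has a grid on $\{1,\dots,2n+1\}^2$, with arcs that increase one coordinate by one. The vertex $(2x,2y)$ has weight $1$ for each $(x,y)\in E_{ij}$. All vertices given no weight are undeletable.

Each cell has a horizontal \emph{entry} selector on its left and a horizontal \emph{exit} selector on its right. For $1\le x\le n$, add arcs from $v_x$ of the entry to $(2x,1)$, and from $(2x,2n+1)$ to $v_{x-1}$ of the exit. For $0\le x\le n$, add an arc from $v_x$ of the entry of cell $(i,j+1)$ to $v_x$ of the exit of cell $(i,j)$. Add vertical entries and exits symmetrically, exchanging the two coordinates and the indices $i,j$. The digraph built so far embeds in the torus.

Add terminals $s_1,t_1,\dots,s_8,t_8$ with the following arcs:
\begin{itemize}[nosep]
\item from $s_1$ to $v_n$ of every horizontal entry, and from $v_0$ of every horizontal exit to $t_1$;
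\item with $d=2+(j\bmod2)$, from $s_d$ to $v_0$ of the horizontal entry of cell $(i,j+1)$, and from $v_n$ of the horizontal exit of cell $(i,j)$ to $t_d$;
\item the symmetric arcs for vertical selectors, using pairs $4,5,6$;
\item from $s_7$ to $v_0$ and from $v_n$ to $t_7$ for every entry, and the same with $s_8,t_8$ for every exit.
\end{itemize}
Toroidal graphs have no $K_8$ minor, so the result has no $K_{24}$ minor. We ask for a multicut of size at most $k=5\kappa^2$ and weight at most $4\kappa^2M+\kappa^2$.

Given $x_i,y_j$, in cell $(i,j)$ delete $w_{x_i}$ from both horizontal selectors, $w_{y_j}$ from both vertical ones, and the grid vertex $(2x_i,2y_j)$. Pairs $7$ and $8$ are separated, since entries can be entered only from terminals and exits can be left only to terminals. The arcs between neighboring selectors join only corresponding sides of their deleted vertices. Hence a path for pair $1$ must cross a grid. It enters at a row of index at least $2x_i$ and leaves at one of index at most $2x_i$, so it follows row $2x_i$ and is cut. A path for pair $2$ or $3$ gains nothing by crossing a grid, because the horizontal exit it can reach serves the other parity. The vertical pairs are symmetric.

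Conversely, take a multicut within the bounds. Pairs $7$ and $8$ force a deletion in every selector, and the weight bound allows only one. Call its index the \emph{value} of the selector. Suppose that a horizontal entry has value $x$ and the exit of the same cell has a larger value. Then pair $1$ is connected through $(2x,1)$, row $2x+1$, and $(2x+2,2n+1)$, all of which are undeletable. So the exit has value at most that of the entry. Pairs $2$ and $3$ force the entry of cell $(i,j+1)$ to have value at most that of the exit of cell $(i,j)$.

Going around the torus, all horizontal selectors of the cells $(i,\cdot)$ have one value $x_i$. Likewise, all vertical selectors of the cells $(\cdot,j)$ have one value $y_j$. Pairs $1$ and $4$ now force the grid of cell $(i,j)$ to lose a vertex in row $2x_i$ and a vertex in column $2y_j$. Only $\kappa^2$ grid vertices can be deleted, so both are $(2x_i,2y_j)$, and $(x_i,y_j)\in E_{ij}$.

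The reduction takes polynomial time and has $k=5\kappa^2$, which proves both claims.
\end{proof}

\section{Conclusions}\label{sec:concl}

The main directed feedback and cut problems can be solved in time $n^{\Oh(\sqrt k)}$ on every proper minor-closed class, as their undirected counterparts can. The proof uses only that labels are monotone along arcs, and needs no min-max theorem.

We do not obtain time $2^{\Oh(\sqrt k\log k)}n^{\Oh(1)}$ for \textsc{DFVS} on all these classes. By Theorem~\ref{thm:main} it would follow from a polynomial kernel whose output excludes a fixed minor. Whether the planar kernel of~\cite{SX} extends this far is open; the lower bound of~\cite{KLPRSZ} rules out an extension to bounded degree. It would also be good to know whether \textsc{Directed Odd Cycle Transversal} is fixed-parameter tractable on planar digraphs, or whether Theorem~\ref{thm:lower} holds for it too.

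\end{document}
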